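\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Existence of tangential star products]
{Existence and Non-existence of Tangential Star Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to isomorphism, exactly one real nilpotent Lie algebra of dimension at most seven has no tangential star product, differential or not, on its dual. It has dimension seven and step three. We also prove that in step at most three every symmetric, homogeneous and tangential second order term extends to a tangential star product, and that this fails in step four.
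\end{abstract}

\maketitle

\centerline{\bf Introduction}

\medskip

A star product [4] on a Poisson manifold is an associative formal deformation
$$u*v=uv+\{u,v\}\nu+\sum_{n\geq2}C_n(u,v)\nu^n$$
of the product of functions. If it is to quantize the symplectic leaves as well, the Casimir functions must act by ordinary multiplication. Such products are called tangential. They exist on every regular Poisson manifold [11].

The dual of a non-abelian Lie algebra $\g$ is not regular, and its standard deformation, the Gutt star product [9], is seldom tangential [3]. Cahen, Gutt and Rawnsley [6] found necessary conditions for the existence of a tangential product with \emph{differential} cochains. No such product exists for a semi-simple Lie algebra, nor for the five-dimensional nilpotent algebra $\g_{54}$ [1, 6].

These obstructions disappear in the known examples once arbitrary bilinear cochains are allowed. Arnal, Cahen and Gutt [1] construct a tangential deformation when $S(\g)$ is free over its invariants. For nilpotent $\g$, Gammella [8, Theorem 10] reduces the problem to the second order. Her theorem states that a tangential second order term $C_2$ extends to a tangential star product if it is homogeneous and ``correct'' of degree $-2$. The latter means that $C_2$ lowers by two the degree in the momenta of a Darboux chart on the generic orbits. She finds a tangential $C_2$ for $\g_{54}$ and for two algebras of dimension six. As far as we know, it has remained open whether every nilpotent Lie algebra has a tangential star product.

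In this paper we show that the answer is negative, and we find the first exception. Let $\n_7$ be the Lie algebra with basis $x_0,x_1,x_2,q,r,z,w$ and non-zero brackets
\begin{equation}\label{n7}
\begin{gathered}
{}[x_0,x_1]=q,\qquad [x_0,x_2]=r,\qquad [x_0,q]=w,\\
[x_1,r]=[x_2,q]=z,\qquad [x_2,r]=-w .
\end{gathered}
\end{equation}
It has no tangential $C_2$ of any kind (Theorem \ref{no}), whereas every other nilpotent Lie algebra of dimension at most seven has a graded tangential star product (Theorem \ref{seven}). We also remove the correctness hypothesis from the extension theorem for all algebras of step at most three (Theorem \ref{three}), and we show that it cannot be removed in step four (Proposition \ref{four}).

The first section collects definitions and reductions. The second treats step three, the third treats $\n_7$, and the fourth contains the classification. We end with examples and with a question that we leave open. The idea of correcting the second cochain of the Gutt product by a coboundary comes from [8], but no result of that paper is used in the proofs.

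\medskip
{\bf Notation:} $\g$ is a finite-dimensional real nilpotent Lie algebra with center $\z$. It has step at most $s$ if all brackets of $s+1$ elements vanish. We write $A=S(\g)$, $R=S(\z)$ and $K=\Frac R$, and $I$ is the algebra of invariants in $A$. An element $u\in A$ is identified with multiplication by $u$, so that $[T,u]=T\circ u-u\circ T$ for $T\in\End(A)$. Finally $\delta T(u,v)=uT(v)-T(uv)+T(u)v$.

\section{Tangential operators and the Gutt star product}

We use the terminology of [8]. Cochains are arbitrary bilinear maps $A\times A\to A$, and those of a star product vanish on constants.

\begin{defn}
A cochain $C$ is \emph{tangential} if it vanishes on constants and $C(gu,v)=C(u,gv)=gC(u,v)$ for all $g\in I$. A star product is \emph{tangential} if all the $C_n$ are. It is \emph{graded} if each $C_n$ is homogeneous of degree $-n$ and $C_n(u,v)=(-1)^nC_n(v,u)$. A \emph{second order term} is a cochain $C$ such that $uv+\{u,v\}\nu+C(u,v)\nu^2$ is associative modulo $\nu^3$, that is,
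\begin{multline}\label{ass}
u_1C(u_2,u_3)-C(u_1u_2,u_3)+C(u_1,u_2u_3)-C(u_1,u_2)u_3\\
=\{\{u_1,u_2\},u_3\}-\{u_1,\{u_2,u_3\}\}.
\end{multline}
\end{defn}

By associativity, a star product is tangential if and only if $g*u=gu=u*g$ for all $g\in I$ and $u\in A$. In the same way, a second order term is tangential if and only if $C(g,\cdot)=C(\cdot,g)=0$ for all $g\in I$.

We denote the Gutt star product by $\star$ and its second order term by $G$. It is graded and differential, and it is given by the Campbell--Hausdorff series:
\begin{equation}\label{bch}
e^X\star e^Y=\exp\Big(X+Y+\nu[X,Y]+\frac{\nu^2}{3}\big([X,[X,Y]]+[Y,[Y,X]]\big)+\cdots\Big).
\end{equation}
Invariants are central for $\star$, and $g\star u=gu$ for $g\in R$. We need three classical facts.
\begin{itemize}
\item One has $g\star g'=gg'$ for $g,g'\in I$ (Dixmier [7, 4.8.12]).
\item The transcendence degree of $I$ is the codimension of the generic coadjoint orbits [13].
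\item A Hochschild $2$-cocycle on $A$ is the sum of a skew biderivation and a coboundary $\delta T$ [10].
\end{itemize}

\begin{lem}\label{second}
Let $C$ be a tangential second order term, with values in $A$ or in the formal power series on $\g^*$. Let $C'$ be the homogeneous component of degree $-2$ of its symmetric part. Then $C'$ is a tangential second order term, and $C'=G+\delta T$ where $T\in\End(A)$ is homogeneous of degree $-2$ and
\begin{equation}\label{comm}
[T,g]=G(g,\cdot)+T(g)\qquad(g\in I).
\end{equation}
If $C'$ is differential, so is $T$.
\end{lem}

\begin{proof}
Equation (\ref{ass}) and the conditions $C(g,\cdot)=C(\cdot,g)=0$ are preserved by exchanging the arguments of $C$, and by taking the component of degree $-2$. So $C'-G$ is a symmetric cocycle of degree $-2$, hence equals $\delta T$ with $T$ of degree $-2$. Equation (\ref{comm}) says that $C'(g,\cdot)=0$. Finally $[T,x]=-\delta T(x,\cdot)$ for $x\in\g$, and an operator whose commutators with the coordinates are differential is differential.
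\end{proof}

Call $\Phi=\mathrm{Id}+\sum_{j\geq1}\nu^{2j}\Phi_j$ \emph{admissible} if each $\Phi_j\in\End(A)$ is homogeneous of degree $-2j$. Then $u*_\Phi v=\Phi^{-1}(\Phi u\star\Phi v)$ is a graded star product with second order term $G+\delta\Phi_1$.

\begin{defn}
We say that $\g$ is \emph{split} if there is an admissible $\Phi$ with
\begin{equation}\label{split}
\Phi(gu)=g\star\Phi(u)\qquad(g\in I,\ u\in A).
\end{equation}
\end{defn}

In that case $\Phi(g)=g$ for $g\in I$, and $*_\Phi$ is tangential.

\begin{lem}\label{field}
Let $\Sigma\subset I$ generate the field $\Frac I$. If a star product satisfies $g*u=gu=u*g$ for all $g\in\Sigma$ and $u\in A$, it is tangential. If \eqref{split} holds for $g\in\Sigma$, it holds for $g\in I$.
\end{lem}

\begin{proof}
Each property holds on the algebra generated by $\Sigma$; for the second we use $g\star g'=gg'$. Given $g\in I$, choose $g_0\neq0$ such that $g_0$ and $g_0g$ lie in this algebra. In the first case $g_0(g*u)=g_0*g*u=(g_0g)*u=g_0gu$, and likewise on the right. In the second case $g_0\star\Phi(gu)=\Phi(g_0gu)=g_0\star g\star\Phi(u)$. In both cases $g_0$ can be cancelled.
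\end{proof}

\section{Tangential deformations in step three}\label{s2}

In this section $\g$ has step at most three. Then $V=[\g,\g]+\z$ is an abelian ideal and $[\g,V]\subset\z$. Fix a basis $(x_a)$ of a complement of $V$, and put $\xi_a=\p/\p x_a$. The series (\ref{bch}) stops after the terms displayed. Hence, for $q\in V$,
\begin{equation}\label{left}
q\star u=(q+\nu E_q)u,\qquad x_a\star u=x_au+\nu\{x_a,u\}+\nu^2t_au .
\end{equation}
Here $E_q=[q,\eta]$ and $t_a=\frac13[\eta,[\eta,x_a]]$, where $\eta=\sum_b\xi_bx_b$ and the $\xi_b$ are treated as scalars in the brackets. These operators belong to $R[\xi]$.

\begin{lem}\label{gen}
There are invariants $\lambda_1,\dots,\lambda_t\in RV$ such that, with $J=R[\lambda_1,\dots,\lambda_t]$, the field $\Frac I$ is generated by $J$ and by invariants of the form
\begin{equation}\label{form}
f=\sum_a\varphi_ax_a+h,\qquad \varphi_a\in J,\quad h\in J\cdot S^{\leq2}(V).
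\end{equation}
One has $g\star u=gu$ for $g\in J$. For every invariant of the form \eqref{form}, one has $f\star u=fu+\nu^2D_fu$ with $D_f\in J[\xi]$.
\end{lem}

\begin{proof}
We work in $K\otimes_RA$. Let $V_0$ be a complement of $\z$ in $V$. The bracket is a $K$-valued pairing between the $K$-span of the $x_a$ and $K\otimes V_0$. Choose bases $(p_i,y_a)$ and $(q_j,\lambda_k)$ of these two spaces such that $\{p_i,q_j\}=\delta_{ij}$ and all the other pairings vanish. The $\lambda_k$ are invariant, and we scale them into $RV$.

The functions $\{p_i,y_a\}$ are affine in $(q,\lambda)$. Since $\{\{p_i,p_j\},y_a\}=0$, the Jacobi identity gives $\p_{q_j}\{p_i,y_a\}=\p_{q_i}\{p_j,y_a\}$. So there is $h_a$, of degree at most two in $(q,\lambda)$, such that $\tilde y_a=y_a+h_a$ commutes with all the $p_i$. It also commutes with the $q_j$. The brackets $\{\tilde y_a,\tilde y_b\}=\{y_a,y_b\}$ lie in $K[q,\lambda]$ and commute with the $p_i$, so they lie in $K[\lambda]$.

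Write an invariant in the coordinates $(p,q,\tilde y,\lambda)$. It does not depend on $p$ or $q$, and it is killed by the vector fields $\sum_b\{\tilde y_a,\tilde y_b\}\p_{\tilde y_b}$, whose coefficients are constant over $K(\lambda)$. It is therefore a polynomial over $K(\lambda)$ in the invariant linear forms in $\tilde y$. Clearing denominators gives (\ref{form}).

By (\ref{left}), $\lambda_k\star u=\lambda_ku+\nu\{\lambda_k,u\}=\lambda_ku$. So $J$ acts by ordinary multiplication. A polynomial $P\in S(V)$ acts as $P(q+\nu E_q)$. Hence $f\star u$ has degree at most two in $\nu$, and the coefficient of $\nu^2$ is given by an element of $J[\xi]$. The coefficient of $\nu$ is $\{f,u\}=0$.
\end{proof}

\begin{lem}\label{const}
Let $T$ be homogeneous of degree $-2$ and satisfy \eqref{comm}. Then $T$ commutes with $J$, and $T(f)\in J$ for every invariant $f$ of the form \eqref{form}. There is an operator $T^0$, homogeneous of degree $-2$ and commuting with $J[\xi]$, such that
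$$[T^0,f]=D_f+T(f)$$
for all these $f$. If $T$ is differential, so is $T^0$.
\end{lem}

\begin{proof}
By homogeneity, $T$ kills $1$ and $\g$, and maps $S^2(\g)$ to constants. We have $G(g,\cdot)=0$ for $g\in J$. So (\ref{comm}) shows first that $T$ commutes with $\z$. Then $T(\lambda_k)=0$, and (\ref{comm}) shows that $T$ commutes with $J$. It follows that $T(f)=T(h)\in J$.

Let $\varepsilon:A\to S(V)$ be evaluation at $x=0$. For $P\in S(V)$ put $T_\alpha(P)=\varepsilon T(Px^\alpha)$, and let $T_\alpha$ act on the coefficients of polynomials in $x$. Define
$$T^0=\sum_\alpha\frac1{\alpha!}\,T_\alpha\,\xi^\alpha .$$
It commutes with $J[\xi]$, and $\varepsilon T^0=\varepsilon T$. If $T$ is differential, $T^0$ is obtained by putting $x=0$ in its coefficients.

The operator $[T^0,f]=\sum\varphi_a[T^0,x_a]+[T^0,h]$ commutes with the $\xi_a$, and so does $D_f+T(f)$. Moreover
$$\varepsilon[T^0,f]=\varepsilon Tf-h\,\varepsilon T=\varepsilon[T,f]=\varepsilon\big(D_f+T(f)\big).$$
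By Taylor's formula, an operator commuting with the $\xi_a$ is determined by its composition with $\varepsilon$. This proves the identity.
\end{proof}

\begin{thm}\label{three}
Let $\g$ have step at most three. Every symmetric tangential second order term $C$, homogeneous of degree $-2$, is the second order term of a graded tangential star product. This product can be chosen differential if $C$ is differential.

In particular, $\g$ has a tangential star product if and only if it has a tangential second order term.
\end{thm}

\begin{proof}
Write $C=G+\delta T$ as in Lemma \ref{second}, and take $T^0$ from Lemma \ref{const}. The difference $T-T^0$ commutes with $J$ and with every invariant $f$ of the form (\ref{form}). Put
$$\Phi=\exp(\nu^2T^0)\,\exp\big(\nu^2(T-T^0)\big).$$
It is admissible and commutes with $J$. Since $T^0$ commutes with $[T^0,f]\in J[\xi]$, we have exactly
$$\Phi f\Phi^{-1}=f+\nu^2\big(D_f+T(f)\big).$$
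By Lemma \ref{gen} this reads $\Phi(fu)=(f+\nu^2T(f))\star\Phi(u)$. Taking $u=1$ gives $\Phi(f)=f+\nu^2T(f)$, which is central for $\star$. Thus $f*_\Phi u=fu=u*_\Phi f$, and the same holds for the elements of $J$. By Lemmas \ref{field} and \ref{gen}, $*_\Phi$ is tangential. Its second order term is $G+\delta T=C$, and it is differential if $T$ is. The last assertion follows from Lemma \ref{second}.
\end{proof}

\section{An algebra without tangential deformation}

Let $\g=\n_7$. The only Jacobi identity to be checked in (\ref{n7}) is $[q,x_2]+[x_1,r]=0$. The algebra has step three, $R=\R[z,w]$, and one checks that
$$f=z^2x_0-w^2x_1-zwx_2+h,\qquad h=h(q,r)=\tfrac12wq^2+zqr,$$
is invariant. In the notation of Section \ref{s2} we have $J=R$. Put
$$E=[\eta,q]=w\xi_0+z\xi_2,\qquad F=[\eta,r]=z\xi_1-w\xi_2 .$$
The coefficients $\varphi=(z^2,-w^2,-zw)$ of $f$ satisfy
$$\sum\varphi_a[\eta,x_a]=-(wE+zF)q-zEr .$$
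Hence $\sum\varphi_at_a=-\frac23h(E,F)$, and (\ref{left}) gives
$$D_f=\tfrac13h(E,F)=\tfrac16wE^2+\tfrac13zEF .$$

Let $B=\R[q,r]$. For $S\in R\otimes\End(B)$ we write $\ad S=[S,h]$. The next lemma is the key point: polynomial dependence on $z$ and $w$ forces a solution of $\ad^kS=0$ to be differential on even and on odd polynomials.

\begin{lem}\label{key}
Let $k\geq1$, and let $S\in R\otimes\End(B)$ be homogeneous of degree $-k$ in $(q,r)$. If $\ad^kS=0$, then $S=0$.
\end{lem}

\begin{proof}
1) We have $\ad=w\alpha+z\beta$, where $\alpha=[\,\cdot\,,q^2/2]$ and $\beta=[\,\cdot\,,qr]$ are commuting operators on $\End(B)$. Localize the $\R[\alpha,\beta]$-module $\End(B)$ at $\alpha$. On polynomials in $z,w$ with coefficients in the localized module, $w\alpha+z\beta$ is injective, as one sees on the highest power of $w$. So every coefficient $W\in\End(B)$ of $S$ is killed by a power of $\alpha$. The same holds for $\beta$. Say $\alpha^NW=\beta^NW=0$.

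2) Write
$$W(q^ar^b)=\sum_{j\in\mathbb Z}c_j(a,b)\,q^{a-k+j}r^{b-j},$$
where $c_j(a,b)=0$ if an exponent is negative. The $N$-th differences of $c_j$ with steps $(2,0)$ and $(1,1)$ vanish. So $c_j$ is a polynomial of degree less than $2N$ on each cone $(a_0,b_0)+\N(2,0)+\N(1,1)$, where $(a_0,b_0)\in\N^2$. Two such cones with the same parity of $a_0+b_0$ contain a third one. Hence $c_j$ is given by a single polynomial on each of the two sets
$$\Lambda_e=\{(a,b)\in\N^2:\ a+b\equiv e\ \mathrm{mod}\ 2\},\qquad e=0,1 .$$
Each line $a=a_0\in\N$ or $b=b_0\in\N$ contains infinitely many points of $\Lambda_e$. This polynomial is therefore divisible by
$$\prod_{0\leq i<k-j}(a-i)\ \prod_{0\leq i<j}(b-i).$$
It follows that it vanishes for large $|j|$, and that $W$ agrees on the polynomials of parity $e$ with a differential operator having polynomial coefficients.

3) Thus $S$ agrees on the polynomials of parity $e$ with a differential operator $S^e$ in $(q,r)$, of degree $-k$, with coefficients in $R[q,r]$. As $h$ is even, $\ad^kS^e$ vanishes on all monomials of parity $e$. Being differential, it is zero.

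Suppose that $S^e\neq0$, and let $\sigma$ be its principal symbol, in variables $(p_1,p_2)$ dual to $(q,r)$. It is homogeneous of some degree $m\geq k$ in $(p_1,p_2)$, and of degree $m-k$ in $(q,r)$. The relation $\ad^kS^e=0$ gives
$$(h_q\p_{p_1}+h_r\p_{p_2})^k\sigma=0,\qquad h_q=wq+zr,\quad h_r=zq .$$
So $\sigma$ is divisible by $(h_rp_1-h_qp_2)^{m-k+1}$ over the field $\R(z,w,q,r)$. Since $h_q$ and $h_r$ are coprime, Gauss's lemma gives the same divisibility in the polynomial ring. This is impossible, because the divisor has degree $m-k+1$ in $(q,r)$. Hence $S^0=S^1=0$.
\end{proof}

On $R[\xi]$, the commutator with $z^2x_0-w^2x_1-zwx_2$ is the derivation
$$L=z^2\p_{\xi_0}-w^2\p_{\xi_1}-zw\,\p_{\xi_2}.$$
We give $R[\xi]$ the bidegree (degree in $z,w$; degree in $\xi$).

\begin{lem}\label{chi}
The kernel of $L$ is the polynomial algebra $R[E,F]$. Let $\chi:R[E,F]\to R$ be the $R$-algebra map with $\chi(E)=z$ and $\chi(F)=w$. If $c$ has bidegree $(1,3)$ and $L^2c=0$, then $\chi(Lc)=0$.
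\end{lem}

\begin{proof}
We have $LE=LF=0$. After inverting $z$, we can use $\xi_0,E,F$ as coordinates, and the kernel is $R[z^{-1}][E,F]$. The elements $w,E,F$ are algebraically independent modulo $z$. So an element of $R[E,F]$ that is divisible by $z$ in $R[\xi]$ is divisible by $z$ in $R[E,F]$. This proves the first assertion.

Let $Q=\xi_0\xi_1+\xi_2^2$, so that $LQ=zF-wE$. The element $c\,LQ-Q\,Lc$ is killed by $L$ and has bidegree $(3,4)$. Since $E$ and $F$ have bidegree $(1,1)$, it is zero. Now $Q$ is irreducible and does not divide $LQ$. Hence $c=Qc'$ and $Lc=c'LQ$, where $Lc'=0$. Finally $\chi(LQ)=zw-wz=0$.
\end{proof}

\begin{thm}\label{no}
The algebra $\n_7$ has no tangential second order term, even with values in formal power series. In particular it has no tangential star product, differential or not, graded or not.
\end{thm}

\begin{proof}
Suppose that there is one. Lemmas \ref{second} and \ref{const} give an operator $T^0$ of degree $-2$, commuting with $R[\xi]$, such that $[T^0,f]-D_f\in R$.

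Give weight $2$ to the $x_a$, weight $1$ to $q,r$ and weight $0$ to $z,w$. Then $f$ has weight $2$ and $D_f$ has weight $-4$. The component $U$ of weight $-6$ of $T^0$ therefore satisfies $[U,f]=D_f$. Comparing weights and degrees, we get $U=U_0+\dots+U_4$, where $U_j\in R[\xi]\otimes\End(B)$ has bidegree $(4-j,j)$ and degree $2j-6$ in $(q,r)$. With $U_5=0$, the equation becomes
$$LU_{j+1}+\ad U_j=\delta_{j2}D_f\qquad(0\leq j\leq4).$$
The operators $L$ and $\ad$ commute, and both kill $D_f$. Starting from $j=4$, we find in turn
$$\ad U_4=0,\qquad\ad^2U_3=0,\qquad\ad^3U_2=0,\qquad\ad^4U_1=0 .$$
Apply Lemma \ref{key} with $k=4$ to the coefficient of each $\xi_a$ in $U_1$. It gives $U_1=0$. Hence $LU_2=0$, and then $L^2U_3=L(D_f-\ad U_2)=0$.

We can now apply $\chi\otimes\mathrm{Id}$ to the equation $LU_3+\ad U_2=D_f$. By Lemma \ref{chi}, the operator $S=(\chi\otimes\mathrm{Id})(U_2)$ satisfies
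$$[S,h]=\chi(D_f)=\tfrac12z^2w .$$
So $S\neq0$ and $\ad^2S=0$. But $S$ has degree $-2$ in $(q,r)$, which contradicts Lemma \ref{key} with $k=2$.
\end{proof}

\section{Algebras of dimension at most seven}

We begin with sufficient conditions. Case (iii) below is the construction of [1], and (iv) extends it to a commuting pair of non-invariant polynomials. The reduction (ii) is related to the Frobenius semiradical studied by Ooms [12]. Invariants in dimension seven are tabulated in [5, 12], but we shall not need these lists.

\begin{lem}\label{suff}
The algebra $\g$ is split in each of the following cases:
\begin{enumerate}
\item[(i)] $\g$ has step at most two, or $I=R$;
\item[(ii)] $I\subset S(\h)$ for a split subalgebra $\h$;
\item[(iii)] $\Frac I=K(f)$, where $f\in I$ is homogeneous of positive degree and $f\notin\z A$;
\item[(iv)] $\z$ has a basis $z,w$, and $\Frac I=K(f)$ with $f=zY_1+wY_2\in I$, where $Y_1,Y_2$ are homogeneous of the same positive degree and their classes in $A/\z A$ are coprime.
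\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $\Phi=\mathrm{Id}$. In step at most two, the $E_q$ and $t_a$ vanish. So $D_f=0$, and Lemmas \ref{field} and \ref{gen} apply.

(ii) Let $\Phi_\h$ split $\h$. For $u\in S(\h)$ and a monomial $b$ in a basis of a complement of $\h$, put
$$\Phi(ub)=\tfrac12\big(\Phi_\h(u)\star b+b\star\Phi_\h(u)\big).$$
This is even in $\nu$, hence admissible. It satisfies (\ref{split}), since the elements of $I$ are invariants of $\h$ and are central for $\star$.

(iii), (iv) A basis of $\z$, followed by $f$ or by $Y_1,Y_2$ respectively, is a homogeneous regular sequence. So $A$ has a homogeneous basis $(b)$ over the polynomial algebra $\mathcal P$ generated by this sequence. Its terms commute for $\star$. In case (iv) this follows from
$$0=Y_1\star f-f\star Y_1=w\,(Y_1\star Y_2-Y_2\star Y_1).$$
For $P\in\mathcal P$, let $P_\star$ be the same polynomial in the generators, computed with $\star$. It is even in $\nu$, and $f_\star=f$. Then $\Phi(Pb)=\frac12(P_\star\star b+b\star P_\star)$ is admissible and satisfies (\ref{split}) for $g\in\z$ and $g=f$. Lemma \ref{field} concludes.
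\end{proof}

The condition $\Frac I=K(f)$ will be checked as follows. Suppose that $I$ has transcendence degree $\dim\z+1$, and that $f=ax+b$ is invariant, where $x$ is a non-central basis vector, $0\neq a\in R$, and $b$ does not involve $x$. Then $K\otimes_RA$ is a polynomial ring over $K[f]$. So $K[f]$ is algebraically closed in it, and $I\subset K[f]$.

Recall that $\g_{54}$ has brackets $[x_1,x_2]=q$ and $[x_i,q]=y_i$ $(i=1,2)$, and the invariant $\Delta=\frac12q^2+y_2x_1-y_1x_2$. The next lemma is a special case of [2].

\begin{lem}\label{two}
Suppose that the coadjoint orbits of $\g$ have dimension at most two. Then $\g$ has an abelian hyperplane, or it is the direct sum of an abelian algebra with $\g_{54}$ or with the free two-step algebra on three generators, which has dimension six.
\end{lem}

\begin{proof}
The forms $\mu([\cdot,\cdot])$, $\mu\in\g^*$, make up a linear space of decomposable $2$-forms. Such a space either has a common linear factor, or equals $\Lambda^2W$ with $\dim W=3$. In the first case $\g$ has an abelian hyperplane. In the second case $\dim\g/\z=\dim[\g,\g]=3$. The two remaining possibilities correspond to $\g/\z$ being the Heisenberg algebra or abelian.
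\end{proof}

\begin{thm}\label{seven}
Let $\dim\g\leq7$. If $\g$ is not isomorphic to $\n_7$, then $\g$ is split. Consequently $\g$ has a graded tangential star product unless $\g\simeq\n_7$, in which case it has no tangential star product.
\end{thm}

\begin{proof}
We argue by induction on the dimension. Suppose that $\g$ is not split. We must show that $\g\simeq\n_7$. Proper subalgebras have dimension at most six, so they are split. By Lemma \ref{suff}, $\g$ has step at least three, $I\neq R$, and
\begin{equation}\label{red}
I\not\subset S(\h)\quad\text{for every proper subalgebra }\h .
\end{equation}

\smallskip
1) \emph{Reduction to dimension seven.} Suppose that $\dim[\g,y]=1$ for some $y\in\g$. The centralizer $\h$ of $y$ is a hyperplane. For $x\notin\h$ and $g\in I$ we have $0=\{y,g\}=[y,x]\,\p g/\p x$, contrary to (\ref{red}). Therefore
\begin{equation}\label{rank}
\dim[\g,y]\geq2\qquad\text{for all }y\notin\z .
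\end{equation}
In particular $\g$ has no abelian hyperplane. Taking $y\notin\z$ with $[\g,y]\subset\z$, we also get $\dim\z\geq2$.

If the generic orbits have dimension two, Lemma \ref{two} shows that $\g$ is the sum of $\g_{54}$ and an abelian algebra. Then Lemma \ref{suff}(iii) applies to $\Delta$. If they have dimension $\dim\g/\z$, then $I=R$. Both cases are excluded, and $\dim\g/\z\leq5$. Hence $\dim\g=7$, $\dim\z=2$, and the generic orbits have dimension four. The matrix $\pi$ of the bracket on $\bar\g=\g/\z$ has size five, entries in $A$, and rank four. Its kernel is spanned by the vector $\psi$ of its signed principal Pfaffians of size four.

\smallskip
2) \emph{The orbits of $\bar\g$ have dimension at most two.} Take a basis $e_1,\dots,e_7$ with $e_1,e_2\in\z$ and $[\g,e_j]\subset\langle e_1,\dots,e_{j-1}\rangle$. Let $j$ be minimal such that $\R[e_1,\dots,e_j]$ contains an invariant outside $R$, say $ae_j^d+be_j^{d-1}+\cdots$. Comparing powers of $e_j$ shows that $a$ and $d\,ae_j+b$ are invariant; this is Dixmier's classical argument. So $a\in R$, and there is a homogeneous invariant $f=a'e_j+b'$ with $0\neq a'\in R$ and $b'$ independent of $e_j$.

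The greatest common divisor of the components of $\nabla f=(\p f/\p e_i)_{i\geq3}$ divides $a'$, so it lies in $R$. We subtract from $f$ its part in $R$ and divide by this divisor. Then $\nabla f$ is a primitive vector in the kernel of $\pi$, so $\psi\in A\,\nabla f$. By Lemma \ref{suff}(iii) we have $f\in\z A$. Hence $\psi\equiv0$ modulo $\z A$, which proves the claim.

By Lemma \ref{two}, either $\bar\g\simeq\g_{54}$ or $\bar\g$ has an abelian hyperplane. In the first case $\g$ has step at most four, so $\h=[\g,\g]+\z$ is abelian. Then $\h/\z$ is a three-dimensional isotropic subspace for $\pi$, and it contains the kernel. This gives $I\subset S(\h)$, contrary to (\ref{red}).

We thus have $\g=\R x_0\oplus\m$, where $\m\supset\z$ is an ideal and $[\m,\m]\subset\z$. On the four-dimensional space $\m/\z$, the bracket is a $\z$-valued form $\omega$, and $x_0$ induces a nilpotent map $N$ that is skew for $\omega$. The Pfaffian of $\omega$ is, up to sign, the $x_0$-component of $\psi$. It is non-zero by (\ref{red}). Also $N\neq0$, since $\g$ has step at least three. So $N$ has Jordan type $(2,1,1)$, $(4)$ or $(2,2)$.

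\smallskip
3) \emph{Type $(2,1,1)$.} The image of $N$ is a line in $\ker N$, orthogonal to $\ker N$. So the values of $\omega$ on $\ker N$ lie in a line $\ell\subset\z$. Choose $x_1\in\m$ with $Nx_1\neq0$. The map $y\mapsto([x_0,y],[x_1,y])$ from $\ker N$ to $(\z/\ell)^2$ has a non-zero kernel, since $3>2$. This contradicts (\ref{rank}).

\smallskip
4) \emph{Type $(4)$.} Choose $v_1,\dots,v_4\in\m$, independent modulo $\z$, with $[x_0,v_i]=v_{i+1}$ for $i\leq3$. Put $e=[x_0,v_4]\in\z$. As $N$ is skew, the only brackets in $\m$ that can be non-zero are
$$[v_1,v_4]=-[v_2,v_3]=c\neq0,\qquad[v_1,v_2]=c' .$$
Put $f_1=cx_0-ev_1+v_2v_4-\frac12v_3^2$ and $f_2=\frac12v_4^2-ev_3$. Both commute with $x_0,v_3,v_4$, and
$$\{v_1,f_1\}=c'v_4,\quad\{v_2,f_1\}=c'e,\quad\{v_1,f_2\}=cv_4,\quad\{v_2,f_2\}=ce .$$
If $c'=\kappa c$ with $\kappa\in\R$, Lemma \ref{suff}(iii) applies to $f_1-\kappa f_2$. Otherwise Lemma \ref{suff}(iv) applies to $cf_1-c'f_2$. So this type is excluded.

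\smallskip
5) \emph{Type $(2,2)$.} Choose $x_1,x_2\in\m$ such that $x_1,x_2$ and $q_i=[x_0,x_i]$ are independent modulo $\z$. Then $[q_1,q_2]=0$, the matrix $Z_{ij}=[x_i,q_j]$ is symmetric, $\det Z\neq0$, and $c_i=[x_0,q_i]\in\z$. If the $Z_{ij}$ spanned only a line, some combination of $q_1$ and $q_2$ would contradict (\ref{rank}). So they span $\z$. After adding combinations of $q_1,q_2$ to $x_1$ and $x_2$, we may therefore assume that $[x_1,x_2]=0$.

Regard $x,q,c$ as columns of length two. The polynomial
$$f=(\det Z)\,x_0-c^{\,t}\adj(Z)\,x+\tfrac12\,q^t\adj(Z)\,q$$
is invariant. Write it as $zY_1+wY_2$ in a basis $z,w$ of $\z$. Modulo $\z A$, the $Y_i$ are two linearly independent quadratic forms in $q_1,q_2$. By Lemma \ref{suff}(iv), they have a common linear factor. After a linear change of $x_1,x_2$, this factor is $q_1$, which means that $Z_{11}=0$. We take $z=Z_{12}$ and $w=-Z_{22}$ as a basis of $\z$.

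By (\ref{rank}) applied to $q_1$, we have $c_1\notin\R z$. Rescaling $x_0$, we obtain
$$c_1=w+\kappa z,\qquad c_2\equiv\mu w\pmod{\R z},$$
with $\kappa,\mu\in\R$. Replacing $x_2$ by $x_2+tx_1$ keeps the form of $Z$, with $w-2tz$ in place of $w$. It changes $(\kappa,\mu)$ into $(\kappa+2t,\mu+t)$, so we may assume that $\kappa+\mu=0$. Replacing $x_0$ by $x_0+\alpha x_1+\beta x_2$ fixes the $q_i$ and changes $(c_1,c_2)$ into $(c_1+\beta z,\ c_2+\alpha z-\beta w)$. With $\beta=-\kappa$ and a suitable $\alpha$, we reach $c_1=w$ and $c_2=0$. These are the brackets (\ref{n7}), so $\g\simeq\n_7$.

The last assertion of the theorem now follows from Theorem \ref{no}.
\end{proof}

\section{Applications and examples}

Theorem \ref{no} extends to direct sums and to smooth functions.

\begin{cor}
Let $\g=\n_7\oplus\h$, with $\h$ any nilpotent Lie algebra. Then $S(\g)$ has no tangential star product. If $\Omega$ is an open neighborhood of $0$ in $\g^*$, no star product on $C^\infty(\Omega)$ restricts to all the generic orbits. No continuity is required of the cochains.
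\end{cor}

\begin{proof}
Suppose that a star product restricts to an orbit $O$, that is, the functions vanishing on $O\cap\Omega$ form a two-sided ideal. For $g\in I$, the function $g-g(O)$ belongs to this ideal. So $C_2(g,u)$ and $C_2(u,g)$ vanish on $O\cap\Omega$. If this holds for all generic orbits, they vanish identically.

In both situations, restrict $C_2$ to $S(\n_7)\times S(\n_7)$, set the coordinates of $\h$ equal to zero in its values, and take Taylor series at the origin. The result is a tangential second order term for $\n_7$, contrary to Theorem \ref{no}.
\end{proof}

Thus there are counterexamples in every dimension at least seven and in every step at least three. Both bounds are optimal, by Theorem \ref{seven} and Lemma \ref{suff}(i). The bound on the step in the extension statement of Theorem \ref{three} is optimal too.

\begin{prop}\label{four}
There is a Lie algebra of step four with a symmetric tangential second order term, homogeneous of degree $-2$, that is not the second order term of any tangential star product.
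\end{prop}

\begin{proof}
Let $\g$ have basis $a,b,v_0,\dots,v_3$ and non-zero brackets $[a,v_i]=v_{i-1}$ $(i\geq1)$ and $[b,v_i]=v_{i-2}$ $(i\geq2)$. The generic orbits have dimension four, and
$$f=v_0^2v_3-v_0v_1v_2+\tfrac13v_1^3$$
is invariant. We have $I\subset\R(v_0)[f]$, and $f$ is non-constant modulo $v_0$. So $I=\R[v_0,f]$, and $A=I\otimes H$ for a graded subspace $H$ containing $1$. The operator $T=v_1\circ(\p/\p f\otimes\mathrm{Id})$ has degree $-2$, and $\delta T(g,\cdot)=0$ for $g\in I$.

By Theorem \ref{seven} there is a graded tangential star product, with cochains $C_n$. Then $C_2+\delta T$ is a symmetric tangential second order term of degree $-2$. Transporting the product by $\mathrm{Id}+\nu^2T$ gives a star product with this second order term and with third cochain
$$C_3''(u,v)=C_3(u,v)+\{Tu,v\}+\{u,Tv\}-T\{u,v\}.$$
Let $C_3'$ be the third cochain of any star product with the same second order term. Then $C_3'-C_3''$ is a cocycle. Its skew part is a biderivation, so it has no component of degree $-3$. Hence $C_3''$ is the component of degree $-3$ of the skew part of $C_3'$. Since $C_3''(f,a)=\{v_1,a\}=-v_0\neq0$, the cochain $C_3'$ is not tangential.
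\end{proof}

\begin{rem}
The proof of [8, Theorem 10] deduces that a homogeneous and correct cochain $C_n$ is tangential from the fact that its coboundary is. For even $n$ this step needs a further argument, because $C_n$ can be changed by a coboundary. On $\g_{54}$, in the notation of Section 4, the operator $T=\p_q^4\,(y_1\p_{x_1}+y_2\p_{x_2})^4$ is homogeneous and correct of degree $-4$, but $\delta T(\Delta,\cdot)\neq0$. Our proofs avoid this step. On the other hand, we do not claim that our products are correct in the sense of [8].
\end{rem}

The existence of some tangential second order term implies the existence of some tangential star product in step at most three, and in dimension at most seven. We do not know whether this implication holds for every nilpotent Lie algebra.

\bigskip
\centerline{\bf References}
\smallskip

\noindent
1. Arnal, D., Cahen, M. and Gutt, S.: Deformations on coadjoint orbits, {\sl J. Geom. Phys.} {\bf 3} (1986), 327--351.

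\noindent
2. Arnal, D., Cahen, M. and Ludwig, J.: Lie groups whose coadjoint orbits are of dimension smaller or equal to two, {\sl Lett. Math. Phys.} {\bf 33} (1995), 183--186.

\noindent
3. Asin Lares, S.: On tangential properties of the Gutt star-product, {\sl J. Geom. Phys.} {\bf 24} (1998), 164--172.

\noindent
4. Bayen, F., Flato, M., Fronsdal, C., Lichnerowicz, A. and Sternheimer, D.: Deformation theory and quantization, {\sl Ann. Phys.} {\bf 111} (1978), 61--151.

\noindent
5. Boyko, V.M. and Leleka, K.Yu.: Invariants of seven-dimensional nilpotent Lie algebras, arXiv:2611.41550 (2026).

\noindent
6. Cahen, M., Gutt, S. and Rawnsley, J.: On tangential star products for the coadjoint Poisson structure, {\sl Comm. Math. Phys.} {\bf 180} (1996), 99--108.

\noindent
7. Dixmier, J.: {\sl Alg\`ebres enveloppantes}, Gauthier-Villars, Paris (1974).

\noindent
8. Gammella, A.: Tangential star products, arXiv:math/0207191 (2002).

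\noindent
9. Gutt, S.: An explicit $*$-product on the cotangent bundle of a Lie group, {\sl Lett. Math. Phys.} {\bf 7} (1983), 249--258.

\noindent
10. Hochschild, G., Kostant, B. and Rosenberg, A.: Differential forms on regular affine algebras, {\sl Trans. Amer. Math. Soc.} {\bf 102} (1962), 383--408.

\noindent
11. Masmoudi, M.: Star-produits sur les vari\'et\'es de Poisson, Th\`ese, Universit\'e de Metz (1992).

\noindent
12. Ooms, A.I.: The Poisson center and polynomial, maximal Poisson commutative subalgebras, especially for nilpotent Lie algebras of dimension at most seven, arXiv:1110.0363 (2011).

\noindent
13. Vergne, M.: La structure de Poisson sur l'alg\`ebre sym\'etrique d'une alg\`ebre de Lie nilpotente, {\sl Bull. Soc. Math. Fr.} {\bf 100} (1972), 301--335.

\end{document}
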